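\documentclass[10pt]{amsart}
\usepackage{amssymb,mathtools}
\usepackage[colorlinks]{hyperref}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\gW}{\nabla_{\!W}}
\DeclareMathOperator{\Div}{div}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{thma}{Theorem A}
\newtheorem*{maintheorem}{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\allowdisplaybreaks

\title[Sharp asymptotics for mixed problems on long cylinders]{Sharp asymptotics of the eigenvalues of elliptic problems with mixed boundary data on domains tending to infinity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We study a divergence form operator with measurable coefficients on a long cylinder, with Dirichlet conditions on the lateral boundary and Neumann conditions on the ends. Chipot, Roy and Shafrir found the limit of the first eigenvalue. We obtain its exact rate of convergence and an asymptotic formula for every higher eigenvalue, and we solve their open problem on the semi-infinite cylinder. For domains growing in several directions we find the limits of all eigenvalues when the base has corners, prove exponential convergence of the first eigenvalue for the cube, and show that for a Lipschitz base the limit may fail to exist.
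\end{abstract}
\maketitle

\section{Introduction}\label{s:intro}
Fix a bounded domain $\omega\subset\R^{n-1}$, with no assumption on its boundary, and a symmetric, measurable, bounded and uniformly elliptic matrix
\[
A(X_2)=\begin{pmatrix}a_{11}&A_{12}\\A_{12}^t&A_{22}\end{pmatrix},\qquad X_2\in\omega .
\]
Points of $\R\times\omega$ are written $x=(x_1,X_2)$. We are interested in the eigenvalues $\lambda^1_\ell<\lambda^2_\ell\le\cdots$ of
\begin{equation}\label{eq:P}
\left\{\begin{aligned}
-\Div(A\nabla u)&=\lambda u&&\text{in }\Omega_\ell=(-\ell,\ell)\times\omega,\\
u&=0&&\text{on }(-\ell,\ell)\times\partial\omega,\\
(A\nabla u)\cdot e_1&=0&&\text{on }\{-\ell,\ell\}\times\omega .
\end{aligned}\right.
\end{equation}
Let $\mu^1$ be the first Dirichlet eigenvalue of $-\Div(A_{22}\nabla)$ in $\omega$, and $W_1$ its positive normalized eigenfunction. Let $H^\pm$ be the operator $-\Div(A\nabla)$ in $\Omega_\infty^\pm=\R_\pm\times\omega$, with the Dirichlet condition on the lateral boundary and the Neumann condition on $\{0\}\times\omega$. The infimum of its Rayleigh quotient is denoted by $\nu_\infty^\pm$. If the Dirichlet condition is imposed on all of $\partial\Omega_\ell$, every eigenvalue tends to $\mu^1$ \cite{CR}. For \eqref{eq:P} the following was proved in \cite{CRS}.

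\begin{thma}[Chipot--Roy--Shafrir]
As $\ell\to\infty$, $\lambda_\ell^1\to\min(\nu_\infty^+,\nu_\infty^-)$. This limit is smaller than $\mu^1$ if
\begin{equation}\label{con}
A_{12}\cdot\nabla W_1\not\equiv0 .
\end{equation}
If \eqref{con} fails, then $\lambda^1_\ell=\mu^1$ for every $\ell$.
\end{thma}

Our aim is to find the exact rate in Theorem A and to describe all the other eigenvalues, with no further hypothesis. We also answer the Open Problem of \cite[Section~6]{CRS}, which asks whether $\nu_\infty^+$ can be attained when it equals $\mu^1$. The statement uses the following quantities, whose existence is proved below.

\begin{itemize}
\item The operator $H^+\oplus H^-$ has finitely many eigenvalues $\nu_1\le\dots\le\nu_M$ in $(0,\mu^1]$, counted with multiplicity. Let $N$ of them be smaller than $\mu^1$.
\item For $\lambda<\mu^1$ there is a unique $\kappa=\kappa(\lambda)>0$ for which $-\Div(A\nabla u)=\lambda u$ has a positive solution $e^{-\kappa x_1}\Phi(X_2)$ with $\Phi\in H^1_0(\omega)$.
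\item We call $H^\pm$ \emph{resonant} if $-\Div(A\nabla\zeta)=\mu^1\zeta$ has a solution in $\Omega_\infty^\pm$ that satisfies the boundary conditions of $H^\pm$ and $\zeta-W_1\in H^1(\Omega_\infty^\pm)$. Let $r\in\{0,1,2\}$ be the number of resonant operators among $H^+,H^-$.
\item The effective coefficient of the cylinder is
\begin{equation}\label{eq:astar}
a^*=\min_{\chi\in H^1_0(\omega)}\int_\omega AY_\chi\cdot Y_\chi>0,\qquad Y_\chi=\big(W_1,\,W_1\nabla(\chi/W_1)\big).
\end{equation}
\end{itemize}

\begin{maintheorem}
There is $\gamma>0$ such that the following statements hold.

{\rm(i)} Assume \eqref{con}, and put $\nu=\min(\nu_\infty^+,\nu_\infty^-)$, $\kappa=\kappa(\nu)$. Then $\lambda^1_\ell<\nu$ for every $\ell>0$, and there is $b>0$ such that, as $\ell\to\infty$,
\[
\nu-\lambda_\ell^1=\begin{cases}
\big(b+O(e^{-\gamma\ell})\big)e^{-2\kappa\ell}&\text{if }\nu_\infty^+=\nu_\infty^-,\\[1mm]
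\big(b+O(e^{-\gamma\ell})\big)e^{-4\kappa\ell}&\text{if }\nu_\infty^+\ne\nu_\infty^-.
\end{cases}
\]

{\rm(ii)} For each $k\le N$ there is $b_k\in\R$ such that
\[
\lambda^k_\ell=\nu_k+\big(b_k+O(e^{-\gamma\ell})\big)e^{-m_k\kappa(\nu_k)\ell},
\]
where $m_k=2$ if $\nu_k$ is an eigenvalue of both $H^+$ and $H^-$, and $m_k=4$ otherwise.

{\rm(iii)} For $N<k\le M$ we have $\lambda^k_\ell=\mu^1+O(e^{-\gamma\ell})$. For each fixed $j\ge1$,
\[
\lambda_\ell^{M+j}=\mu^1+\frac{a^*\pi^2}{4\ell^2}\Big(j-\frac r2\Big)^2+O(\ell^{-3}).
\]

{\rm(iv)} The infimum $\nu_\infty^\pm$ is attained if and only if $\nu_\infty^\pm<\mu^1$.
\end{maintheorem}

Both cases of (i) occur, by \cite[Remark~5.1 and Theorem~6.1]{CRS}. The constants $b$ and $b_k$ are computed in Section~\ref{s:below}. We do not claim that $b_k\neq0$ for every $k\ge2$.

Theorem A was extended to operators of $p$-Laplace type in \cite{ERS,RRR}. Concerning higher eigenvalues, \cite[Theorem~7.1]{CRS} shows that $\lambda_\ell^2$ and $\lambda_\ell^1$ have the same limit when $\omega=-\omega$ and $A(-X_2)=A(X_2)$. The same conclusion is stated for all $\lambda_\ell^k$ in \cite[Theorem~1.4]{RRR} (arXiv version). Under \eqref{con} that statement cannot hold for $k\ge3$. Indeed, $\nu_\infty^\pm$ are then simple isolated eigenvalues, so Lemma~\ref{l:conv} gives $\lim\lambda_\ell^3>\lim\lambda^1_\ell$.

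Roy and Shafrir \cite{RS} treated the domains $\ell G\times\omega$, where $G\subset\R^p$ has $C^1$ boundary and $p\ge2$. They showed that all eigenvalues tend to the least energy of a half-space problem. Theorem~\ref{t:cones} extends this to bases with edges and corners. For the cube, which is the case considered in \cite[Section~7]{CRS}, Theorem~\ref{t:cube} identifies the limit and gives an exponential rate. Proposition~\ref{p:ex} shows that the formula of \cite{RS} fails for a square, and that for a Lipschitz base there may be no limit.

More is known for the Laplacian, where variables separate away from the ends. Exponential convergence to the eigenvalues of semi-infinite cylinders with distorted ends is proved in \cite{CDN}. Expansions of the type (iii) are given in \cite{Gr}, and in \cite{CN} for thin trapezoids. In \eqref{eq:P} the variables do not separate, and neither $A$ nor $\omega$ is regular. We use instead the factorization $u=W_1v$, which appears in \cite{CRS} as Picone's identity, and the Krein--Rutman theorem. Positive exponential solutions in cylinders were studied by Pinchover \cite{Pi}. The interaction matrix of Section~\ref{s:below} is the device of Helffer and Sj\"ostrand \cite{HS}. Lemma~\ref{l:trunc} is close to the truncation criterion of Bakharev and Nazarov \cite{BN}. The reduction to tangent cones follows the method used for the Robin Laplacian in \cite{LP,BP}.

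Section~\ref{s:prel} fixes the notation, and Section~\ref{s:model} illustrates the theorem on a model problem. Section~\ref{s:semi} studies $H^\pm$ and proves (iv). Section~\ref{s:exp} describes the decay of solutions for $\lambda<\mu^1$. Parts (i) and (ii) are proved in Section~\ref{s:below}, and part (iii) in Section~\ref{s:thr}. Section~\ref{s:several} deals with several directions.

\section{Preliminaries}\label{s:prel}
We write $\mu=\mu^1$ and $W=W_1$. Positive constants $C,c,\gamma$ may change from line to line. They may depend on the index of the eigenvalue under study, but not on $\ell$. For an interval $I$ let
\[
V(I)=L^2(I;H^1_0(\omega))\cap H^1(I;L^2(\omega)).
\]
Restrictions of functions in $C_c^\infty(\R\times\omega)$ are dense in $V(I)$. Elements of $V(I)$ have traces $u(s,\cdot)\in L^2(\omega)$, and $V(I)$ embeds compactly in $L^2$ when $I$ is bounded. We denote by $(\cdot,\cdot)_I$ and $\|\cdot\|_I$ the scalar product and norm of $L^2(I\times\omega)$, and by $\|\cdot\|_{1,I}$ the $H^1$ norm. Set
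\[
Q_I(u,v)=\int_{I\times\omega}A\nabla u\cdot\nabla v,\qquad q_I^\lambda(u,v)=Q_I(u,v)-\lambda(u,v)_I .
\]
For any bilinear form we abbreviate $q(u,u)$ to $q(u)$. Problem \eqref{eq:P} and the operators $H^\pm$ are defined by $Q_I$ on $V(I)$. If $\sum\eta_i^2=1$, with $\eta_i$ Lipschitz, we have the localization formula
\begin{equation}\label{eq:IMS}
Q_I(u)=\sum_iQ_I(\eta_iu)-\sum_i\int u^2A\nabla\eta_i\cdot\nabla\eta_i .
\end{equation}

A \emph{$\lambda$-solution} on $I$ is a function $u$ that lies in $V(J)$ for every bounded $J\subset I$ and satisfies $q_I^\lambda(u,v)=0$ for all $v\in C^\infty_c(I\times\omega)$. We use three standard interior properties \cite[Chapter~8]{GT}: solutions are continuous, they are locally bounded by their $L^2$ norm, and nonnegative ones satisfy Harnack's inequality. In particular, a nonnegative solution is positive or identically zero. Likewise $W$ is continuous and positive. If $\nu_\infty^\pm$ is attained, then it is simple and has a positive eigenfunction.

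The \emph{flux} of a $\lambda$-solution through $\{x_1=s\}$ is
\[
F_s(u,v)=q^\lambda_{(s-1,s)}(u,\tilde v)=-q^\lambda_{(s,s+1)}(u,\tilde v).
\]
Here $\tilde v\in V(\R)$ is supported in $\{|x_1-s|\le1\}$ and has the same trace as $v$ at $s$, and we use either side on which $u$ is defined. By reflection and cut-off, $|F_s(u,v)|\le C\|u\|_{1,J}\|v\|_{1,J'}$ for any unit intervals $J,J'$ with endpoint $s$. Green's formula reads
\begin{equation}\label{eq:Green}
q^\lambda_{(s,t)}(u,v)=F_t(u,v)-F_s(u,v).
\end{equation}
Hence the Wronskian $[u,v]=F_s(u,v)-F_s(v,u)$ of two $\lambda$-solutions does not depend on $s$.

Next put $\gW u=W\nabla(u/W)=\nabla u-u\nabla W/W$, and
\[
\E_I(u,v)=\int_{I\times\omega}A\gW u\cdot\gW v,\qquad B_s(u,v)=\int_\omega\frac{A_{12}\cdot\nabla W}{W}\,(uv)(s,\cdot).
\]

\begin{lemma}\label{l:gs}
For $\varphi\in H^1_0(\omega)$,
\begin{equation}\label{eq:Hardy}
\int_\omega\frac{|\nabla W|^2}{W^2}\varphi^2\le C\int_\omega|\nabla\varphi|^2,\qquad
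\int_\omega\Big(\varphi-W\!\int_\omega\varphi W\Big)^2\le C\int_\omega|\gW\varphi|^2 .
\end{equation}
The quantity $\E_I(u)+\|u\|_I^2$ is equivalent to $\|u\|_{1,I}^2$, uniformly in $I$. The form $B_s$ is bounded on $V(J)$ for each unit interval $J$ with endpoint $s$, and
\begin{equation}\label{eq:gs}
q^\mu_{(s,t)}=\E_{(s,t)}+B_t-B_s .
\end{equation}
On unbounded intervals \eqref{eq:gs} holds without the terms at infinity.
\end{lemma}
\begin{proof}
By density we may take all functions smooth and compactly supported in $X_2$. Testing the equation of $W$ with $\varphi^2/W$ gives
\[
\int_\omega\frac{\varphi^2}{W^2}A_{22}\nabla W\cdot\nabla W+\mu\int_\omega\varphi^2=2\int_\omega\frac\varphi WA_{22}\nabla W\cdot\nabla\varphi .
\]
The first inequality follows by Cauchy--Schwarz. The same identity gives
\[
\int_\omega A_{22}\gW\varphi\cdot\gW\varphi=\int_\omega A_{22}\nabla\varphi\cdot\nabla\varphi-\mu\varphi^2 .
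\]
Since $\mu$ is simple, the second inequality follows. So does the equivalence of norms, because the first component of $\gW u$ is $\partial_1u$. The bound on $B_s$ follows from \eqref{eq:Hardy} and $u^2(s,\cdot)\le\int_J(u^2+2|u\,\partial_1u|)\,dx_1$. Finally,
\[
A\gW u\cdot\gW v=A\nabla u\cdot\nabla v-A\nabla W\cdot\nabla(uv/W),
\]
and the integral of $A\nabla W\cdot\nabla(uv/W)$ equals $B_t(u,v)-B_s(u,v)+\mu(u,v)_{(s,t)}$.
\end{proof}

By Lemma~\ref{l:gs} the functional in \eqref{eq:astar} is coercive on the orthogonal complement of $W$. It is unchanged when a multiple of $W$ is added to $\chi$. From now on $\chi$ denotes its minimizer orthogonal to $W$. Put $\sigma=AY_\chi$ and
\[
f_u(x_1)=\frac1{a^*}\int_\omega\sigma_1\,u(x_1,\cdot).
\]

\begin{lemma}\label{l:avg}
We have $f_W=1$ and, for $u\in V(I)$,
\begin{equation}\label{eq:avg}
a^*\int_I|f_u'|^2\le\E_I(u),\qquad\|u-f_uW\|_I^2\le C\,\E_I(u).
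\end{equation}
If $J$ is a unit interval and $s\in\bar J$, then
\begin{equation}\label{eq:PW}
\|u-f_u(s)W\|_{1,J}^2\le C\,\E_J(u).
\end{equation}
\end{lemma}
\begin{proof}
The Euler--Lagrange equation is $\int_\omega\sigma\cdot(0,\gW\varphi)=0$ for $\varphi\in H^1_0(\omega)$. Taking $\varphi=\chi$ gives $\int_\omega\sigma_1W=a^*$. Taking $\varphi=u(x_1,\cdot)$ gives $a^*f_u'=\int_\omega AY_\chi\cdot\gW u$, and Cauchy--Schwarz yields the first inequality. On each section, the map $u\mapsto u-f_uW$ is bounded in $L^2(\omega)$ and annihilates $W$. So the second inequality follows from \eqref{eq:Hardy}. The two together, with Lemma~\ref{l:gs}, imply \eqref{eq:PW}.
\end{proof}

The reflection $x_1\mapsto-x_1$ changes the signs of $A_{12}$ and $\chi$ and preserves $a^*$ and $\sigma_1$. It transfers every general statement about $H^+$ to $H^-$.

\section{A model problem}\label{s:model}
Take, as in \cite[Section~3]{CRS},
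\begin{equation}\label{eq:model}
\omega=(-1,1),\qquad A=\begin{pmatrix}1&\delta\\\delta&1\end{pmatrix},\qquad0<\delta<1 .
\end{equation}
Then $\mu=\pi^2/4$ and $W=\cos(\pi x_2/2)$. Condition \eqref{con} holds, and $\nu_\infty^+=\nu_\infty^-=\nu$ by symmetry. The function $e^{-\kappa(x_1-\delta x_2)}W$ is a $\lambda$-solution for $\lambda=\mu-(1-\delta^2)\kappa^2$. Completing the square in \eqref{eq:astar} gives $\chi=-\delta x_2W$ and $a^*=1-\delta^2$. Part (i) of the Main Theorem becomes
\[
\nu-\lambda^1_\ell\sim b\exp\Big(-2\ell\sqrt{\frac{\mu-\nu}{1-\delta^2}}\Big).
\]
The number of eigenvalues that exhibit the gap phenomenon can be arbitrarily large.

\begin{proposition}
For \eqref{eq:model} we have $N\to\infty$ as $\delta\to1$.
\end{proposition}
\begin{proof}
Put $t=x_2-x_1$. For $0\neq\varphi\in C_c^\infty(-1,0)$, the function $u=\varphi(t)\cos\frac{\pi x_1}{2(1-t)}$ belongs to $V(\R_+)$. For the limiting value $\delta=1$,
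\[
Q_{\R_+}(u)=\int(\partial_1u+\partial_2u)^2=\int\frac{\pi^2u^2}{4(1-t)^2}<\mu\int u^2 .
\]
On any fixed finite-dimensional space of functions $\varphi$, the strict inequality persists for $\delta$ close to $1$.
\end{proof}

\section{The problem on a semi-infinite cylinder}\label{s:semi}
Let $\X$ be the space of functions that belong to $V((0,T))$ for every $T$ and satisfy
\[
\|u\|_\X^2=\E_{\R_+}(u)+\|u\|^2_{(0,1)}<\infty .
\]
By Lemma~\ref{l:avg} it is a Hilbert space, and $\|u\|_{1,(0,T)}\le C_T\|u\|_\X$. It contains $W$ and $V(\R_+)$. Functions with bounded support are dense in $\X$. Indeed, $f_u(t)=o(\sqrt t)$ by \eqref{eq:avg}, so $\|u\|_{(T,2T)}=o(T)$, and we may cut $u$ off linearly on $(T,2T)$.

For $1\le T\le\infty$ put $e_T=\E_{(0,T)}-B_0$, and write $e=e_\infty$. By \eqref{eq:gs}, $e=q^\mu_{\R_+}$ on $V(\R_+)$. Uniformly in $T$,
\begin{equation}\label{eq:Garding}
e_T(u)\ge c\,\E_{(0,T)}(u)-C\|u\|_{(0,1)}^2 .
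\end{equation}
To see this, choose $\eta_1^2+\eta_2^2=1$ with $\eta_1(0)=1$ and $\eta_1=0$ for $x_1\ge1$. Formula \eqref{eq:IMS} holds also for $\E$, so
\[
e_T(u)=q^\mu_{(0,1)}(\eta_1u)+\E_{(0,T)}(\eta_2u)+O\big(\|u\|^2_{(0,1)}\big).
\]
Since $Q\ge c\,\E$ by \eqref{eq:Hardy}, we obtain \eqref{eq:Garding}.

Thus $e+C_0(\cdot,\cdot)_{(0,1)}$ is an equivalent scalar product on $\X$ for large $C_0$. With respect to it, $(\cdot,\cdot)_{(0,1)}$ is represented by a compact operator. The spectral theorem gives
\[
\X=\X_-\oplus\K\oplus\X_+,
\]
where $\X_-$ and $\K$ have finite dimension, $e<0$ on $\X_-\setminus\{0\}$, $\K$ is the kernel of $e$, and $e\ge c\|\cdot\|^2_\X$ on $\X_+$. The three spaces are orthogonal both for $e$ and for $(\cdot,\cdot)_{(0,1)}$. The latter form is positive definite on $\X_-\oplus\K$, and $\X_+$ is the orthogonal complement of $\X_-\oplus\K$ for it.

\begin{proposition}\label{p:semi}
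The spectrum of $H^+$ below $\mu$ consists of $\dim\X_-$ eigenvalues, and all later min-max values equal $\mu$. There is a linear form $c_\infty$ on $\K$ such that
\begin{equation}\label{eq:thrdecay}
\|z-c_\infty(z)W\|_{1,(s,\infty)}\le Ce^{-\gamma s}\|z\|_{(0,1)},\qquad z\in\K,\ s\ge0 .
\end{equation}
Its kernel $\K_0$ equals $\ker(H^+-\mu)$, and $H^+$ is resonant if and only if $\K\ne\K_0$.
\end{proposition}
\begin{proof}
By density, the largest dimension of a subspace of $V(\R_+)$ on which $q^\mu$ is negative is $\dim\X_-$. The functions $g(x_1)W$, with slowly varying $g\in C_c^\infty(\R_+)$, show that no min-max value exceeds $\mu$.

Let $z\in\K$ and $s\ge0$. Let $\eta(x_1)$ be $0$ on $(0,s)$, $1$ on $(s+1,\infty)$, and affine in between. Use $e(z,v)=0$ with $v=\eta\,(z-f_z(s)W)\in\X$. By \eqref{eq:PW} we get the Saint-Venant type inequality
\[
\E_{(s+1,\infty)}(z)\le C\,\E_{(s,s+1)}(z).
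\]
Iteration shows that $\E_{(s,\infty)}(z)$ decays exponentially. By Lemma~\ref{l:avg}, $f_z$ converges exponentially to a number $c_\infty(z)$, and \eqref{eq:thrdecay} holds. Finally, by density, $z\in\X$ belongs to $\K$ exactly when $q^\mu_{\R_+}(z,v)=0$ for all $v$ with bounded support. This gives the last two assertions.
\end{proof}

\begin{proof}[Proof of part {\rm(iv)} of the Main Theorem]
If $\nu_\infty^+<\mu$, it is an eigenvalue by Proposition~\ref{p:semi}; this implication is \cite[Proposition~6.1]{CRS}. Suppose now that $\nu_\infty^+=\mu$ is attained. Then there is a positive $z\in\K_0$, and $z$ decays exponentially by \eqref{eq:thrdecay}. We show that positivity forbids this, using Moser's logarithmic test function.

For $\varepsilon>0$ put $y=\varepsilon+z/W$, $\eta=\min(x_1,1)$ and $v=\eta^2W/y$. Then $0\le v\le W/\varepsilon$, and $\gW v=W\nabla(\eta^2/y)$ is in $L^2$. Hence $v\in\X$. Since $v(0,\cdot)=0$, the identity $e(z,v)=0$ and Cauchy--Schwarz give
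\[
\int_{\Omega_\infty^+}\eta^2W^2A\nabla\log y\cdot\nabla\log y\le4\int_\omega a_{11}W^2 .
\]
Fix a ball $\omega'\Subset\omega$ and let $\varepsilon\to0$. We obtain $\partial_1\log z\in L^2((1,\infty)\times\omega')$. Therefore the mean $m(t)$ of $\log z(t,\cdot)$ over $\omega'$ satisfies $m(t)\ge m(1)-C\sqrt t$ for $t\ge1$. But Jensen's inequality and \eqref{eq:thrdecay} give $m(t)\le C-\gamma t$, a contradiction.
\end{proof}

\section{Exponential solutions}\label{s:exp}
Fix $\lambda<\mu$ and write $q=q^\lambda$. Let $S^\pm$ be the space of $\lambda$-solutions that belong to $V(\R_\pm)$. No condition is imposed at $x_1=0$.

\begin{proposition}\label{p:exp}
There are $\kappa,\gamma>0$, positive $\lambda$-solutions $h^\pm=e^{\mp\kappa x_1}\Phi^\pm(X_2)$ on $\R$, and bounded linear forms $c^\pm$ on $S^\pm$, such that
\begin{equation}\label{eq:asym}
\|u-c^\pm(u)h^\pm\|_{1,\{\pm x_1>t\}}\le Ce^{-(\kappa+\gamma)t}\|u\|_{1,\R_\pm},\qquad u\in S^\pm,\ t\ge0 .
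\end{equation}
If $u$ is positive then $c^\pm(u)>0$. Moreover $w:=[h^-,h^+]>0$.
\end{proposition}

In particular $\kappa$ is the number $\kappa(\lambda)$ of the Introduction, and that number is unique. We use the Krein--Rutman theorem in the following form \cite[Theorem~6.1]{KR}. Let a compact operator $P$ on a Banach space preserve a closed convex cone that contains no line and spans the space. If its spectral radius $\rho$ is positive, then $P$ has an eigenvector in the cone, and $P^*$ has one in the dual cone, both with eigenvalue $\rho$.

\begin{proof}
\emph{Step 1. The shift operator.} By \eqref{eq:gs}, $q_\R=\E_\R+(\mu-\lambda)(\cdot,\cdot)_\R$ is coercive. Hence $q_{\R_+}$ is coercive on the functions with zero trace at $x_1=0$. So for each $v\in V(\R_+)$ there is a unique $\Pi v\in S^+$ with the same trace, and $\Pi$ is bounded. Testing with the negative part shows that an element of $S^+$ with nonnegative trace is nonnegative. It follows that the cone of nonnegative elements spans $S^+$.

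The shifts $P_tu=u(\cdot+t,\cdot)$ form a semigroup of contractions on $S^+$ that preserves this cone. Testing with $\eta^2u$, where $\eta=\min(x_1,1)$, gives $q_{\R_+}(\eta u)\le C\|u\|^2_{(0,1)}$. Thus $P=P_1$ is compact. For a positive $u\in S^+$ and a fixed $X_2\in\omega$, Harnack's inequality and local boundedness give
\[
c^{j}u(1,X_2)\le u(j+1,X_2)\le C\|P^ju\|_{1,\R_+}.
\]
So the spectral radius $\rho$ of $P$ is positive. We obtain a positive $h^+\in S^+$ and a nonnegative form $\phi\ne0$ with $Ph^+=\rho h^+$ and $\phi P=\rho\phi$. Since $P^jh^+\to0$, we have $\rho<1$.

\emph{Step 2. If $u\in S^+$ is positive, then $\phi(u)>0$.} Let $v\in C_c^\infty(\R\times\omega)$. Then $|v(0,\cdot)|\le C_vu(1,\cdot)$, and so $|\Pi v|\le C_vPu$. If $\phi(u)=0$, it follows that $\phi(\Pi v)=0$ for all such $v$. By density $\phi=0$, which is false.

\emph{Step 3. The eigenvalue $\rho$ is dominant.} Let $Pu=\rho'u$, with $u\ne0$ complex and $|\rho'|=\rho$. Put $U=\Pi|u|$. For every real $\theta$ the solution $U-\operatorname{Re}(e^{i\theta}u)$ is nonnegative, so $U\ge|u|$. The trace of $PU-\rho U$ is $U(1,\cdot)-|u(1,\cdot)|\ge0$, and $\phi(PU-\rho U)=0$. By Step 2, $U(1,\cdot)=|u(1,\cdot)|$. Thus for some $\theta$ the solution $U-\operatorname{Re}(e^{i\theta}u)$ vanishes at an interior point, hence identically. Since $U\ge|u|$, we get $e^{i\theta}u=U$.

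Consequently $\rho'=\rho$, and $\phi$ vanishes on no eigenvector for $\rho$. So $\rho$ is algebraically simple, and the rest of the spectrum lies in a smaller disc. By simplicity $P_th^+$ is a multiple of $h^+$. The semigroup property and continuity in $t$ then give $P_th^+=e^{-\kappa^+t}h^+$, with $\kappa^+=-\log\rho$. Thus $h^+$ has the stated form, and \eqref{eq:asym} holds in $S^+$ with $\kappa=\kappa^+$ and $c^+=\phi/\phi(h^+)$. Reflection gives $h^-$, $c^-$ and $\kappa^-$.

\emph{Step 4. The two exponents agree.} Take $0\le f\in C_c^\infty((-1,1)\times\omega)$ with $f\ne0$. Let $u\in V(\R)$ solve $q_\R(u,v)=(f,v)_\R$ for all $v\in V(\R)$. It is a nonnegative supersolution, hence positive. Its Wronskian with $h^-$ vanishes on $(-\infty,-1)$, since both functions decay there. Green's formula and Step 3 give, as $s\to\infty$,
\[
0<(f,h^-)_\R=F_s(h^-,u)-F_s(u,h^-)=e^{(\kappa^--\kappa^+)s}\big(c\,[h^-,h^+]+o(1)\big)
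\]
with $c>0$. Hence $\kappa^-\ge\kappa^+$. By reflection $\kappa^-=\kappa^+$, and then $[h^-,h^+]>0$.
\end{proof}

Evaluating Wronskians at $\pm\infty$, we deduce from \eqref{eq:asym} that
\begin{equation}\label{eq:wr}
[h^-,u]=w\,c^+(u)\quad(u\in S^+),\qquad[u,h^+]=w\,c^-(u)\quad(u\in S^-).
\end{equation}
The next lemma is the reason why the constant $b$ never vanishes.

\begin{lemma}\label{l:noexp}
For $0<\lambda<\mu$, the function $h^+$ is not an eigenfunction of $H^+$.
\end{lemma}
\begin{proof}
Suppose that it is, and write $\Phi=\Phi^+$. Testing with $e^{-\alpha x_1}\varphi(X_2)$ gives, for all $\alpha>0$ and $\varphi\in H^1_0(\omega)$,
\[
\alpha\int_\omega(A_{12}\cdot\nabla\Phi-\kappa a_{11}\Phi)\varphi=\int_\omega(A_{22}\nabla\Phi-\kappa\Phi A_{12}^t)\cdot\nabla\varphi-\lambda\Phi\varphi .
\]
So both sides vanish. Thus $A_{12}\cdot\nabla\Phi=\kappa a_{11}\Phi$, and in particular $|\nabla\Phi|\ge c\Phi$ a.e. Moreover $-\Div(\hat A\nabla\Phi)=\lambda\Phi$, where $\hat A=A_{22}-A_{12}^tA_{12}/a_{11}$ is uniformly elliptic. As a Dirichlet eigenfunction, $\Phi$ is bounded \cite[Theorem~8.15]{GT}. Let $m=\sup\Phi$ and $0<t<m$, and test with $(\Phi-m+t)_+$. We get
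\[
c\,(m-t)^2\,|\{\Phi>m-t\}|\le\lambda mt\,|\{\Phi>m-t\}| .
\]
This is impossible for small $t$.
\end{proof}

\section{The eigenvalues with a limit below \texorpdfstring{$\mu^1$}{mu1}}\label{s:below}
In this section and the next we put $L=2\ell$ and translate $\Omega_\ell$ to $(0,L)\times\omega$. We write $\tau u=u(\cdot-L,\cdot)$, so that $\tau$ carries functions on $\Omega_\infty^-$ to the right end of the cylinder. Set $\nu_k=\mu$ for $k>M$.

\begin{lemma}\label{l:conv}
For every $k$ we have $\lambda^k_\ell\to\nu_k$.
\end{lemma}
\begin{proof}
By Proposition~\ref{p:semi}, $\nu_k$ is the $k$th min-max value of $H^+\oplus H^-$. Test functions with bounded support, placed at the two ends, give $\limsup\lambda_\ell^k\le\nu_k$. Now take $\eta_1^2+\eta_2^2=1$ with $\eta_1(L)=\eta_2(0)=0$ and $|\eta_i'|\le C/L$. The map $u\mapsto(\eta_1u,\tau^{-1}(\eta_2u))$ takes values in $V(\R_+)\oplus V(\R_-)$ and preserves the $L^2$ norm. By \eqref{eq:IMS}, $\lambda_\ell^k\ge\nu_k-CL^{-2}$.
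\end{proof}

Fix an eigenvalue $\nu<\mu$ of $H^+\oplus H^-$, of multiplicity $m$, and write $q=q^\nu$. By Lemma~\ref{l:conv}, exactly $m$ eigenvalues of \eqref{eq:P} tend to $\nu$, and the others stay away from $\nu$.

\begin{lemma}\label{l:matrix}
Let $\varphi_1,\dots,\varphi_m\in V((0,L))$ satisfy
\[
(\varphi_i,\varphi_j)_{(0,L)}=\delta_{ij}+O(\varepsilon'),\qquad|q_{(0,L)}(\varphi_i,v)|\le\varepsilon\|v\|_{1,(0,L)}\quad\text{for all }v,
\]
where $\varepsilon,\varepsilon'\to0$ as $L\to\infty$. Let $\mathcal M=(q_{(0,L)}(\varphi_i,\varphi_j))$. Then the $m$ numbers $\lambda^k_\ell-\nu$ that tend to zero equal the ordered eigenvalues of $\mathcal M$, up to $O(\varepsilon^2+\varepsilon'\|\mathcal M\|)$.
\end{lemma}
\begin{proof}
Write $\varphi_i=\varphi_i'+\varphi_i''$, where $\varphi_i'$ is the projection on the corresponding $m$ eigenfunctions. Expand $\varphi_i''=\sum\alpha_ku^k$ in the remaining normalized eigenfunctions, and take $v=\sum\operatorname{sgn}(\lambda^k_\ell-\nu)\alpha_ku^k$. Since $|\lambda_\ell^k-\nu|\ge c(1+\lambda^k_\ell)$ for these $k$, we obtain $\|\varphi_i''\|_{1,(0,L)}\le C\varepsilon$. So the $\varphi_i'$ form a basis of the $m$-dimensional spectral subspace. Their Gram matrix is $I+O(\varepsilon'+\varepsilon^2)$, and the matrix of $q$ in this basis is $\mathcal M+O(\varepsilon^2)$. The min-max principle concludes the proof.
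\end{proof}

\begin{proof}[Proof of part {\rm(ii)} of the Main Theorem]
Apply Proposition~\ref{p:exp} with $\lambda=\nu$, and take $\gamma<\kappa$. Let $\{\psi_i^\pm\}$ be orthonormal bases of $\ker(H^\pm-\nu)$. Let $\mathbf c^\pm$ be the vectors with entries $c_i^\pm=c^\pm(\psi_i^\pm)$. The Neumann condition means that $F_0(\psi_i^\pm,\cdot)=0$, so \eqref{eq:wr} gives
\begin{equation}\label{eq:flux}
F_0(h^-,\psi_i^+)=wc_i^+,\qquad F_0(h^+,\psi_i^-)=-wc_i^- .
\end{equation}

\emph{Case 1: $\nu$ is an eigenvalue of both $H^+$ and $H^-$.} Use the functions $\psi_i^+$ and $\tau\psi_j^-$ in Lemma~\ref{l:matrix}. By \eqref{eq:Green} and \eqref{eq:asym} we may take $\varepsilon=Ce^{-\kappa L}$ and $\varepsilon'=Le^{-\kappa L}$. The entries of $\mathcal M$ between two functions from the same end are $O(e^{-2\kappa L})$. By \eqref{eq:flux}, the other entries are
\[
q_{(0,L)}(\psi_i^+,\tau\psi_j^-)=F_L(\psi_i^+,\tau\psi_j^-)=-wc_i^+c_j^-e^{-\kappa L}+O(e^{-(\kappa+\gamma)L}).
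\]
Thus, up to $O(e^{-(\kappa+\gamma)L})$, the numbers $\lambda^k_\ell-\nu$ are
\begin{equation}\label{eq:case1}
\pm w\,|\mathbf c^+|\,|\mathbf c^-|\,e^{-\kappa L},\quad\text{and $0$ repeated $m-2$ times.}
\end{equation}

\emph{Case 2: $\nu$ is an eigenvalue of one operator only, say $H^+$.} Then $H^--\nu$ is invertible. So there is $\xi\in V(\R_-)$ with $q_{\R_-}(\xi,v)=-F_0(h^+,v)$ for all $v\in V(\R_-)$. In other words, $\xi\in S^-$ and $F_0(\xi+h^+,\cdot)=0$. Put
\[
\varphi_i=\psi_i^++c_i^+e^{-\kappa L}\,\tau\xi .
\]
Since $h^+=e^{-\kappa L}\tau h^+$, estimate \eqref{eq:asym} gives
\begin{align*}
F_L(\varphi_i,v)&=F_L(\psi_i^+-c_i^+h^+,v)=O(e^{-(\kappa+\gamma)L})\|v\|_{1,(L-1,L)},\\
F_0(\varphi_i,v)&=c_i^+c^-(\xi)e^{-2\kappa L}F_0(h^-,v)+O(e^{-(2\kappa+\gamma)L})\|v\|_{1,(0,1)} .
\end{align*}
So Lemma~\ref{l:matrix} applies with $\varepsilon=Ce^{-(\kappa+\gamma)L}$ and $\varepsilon'=e^{-\kappa L}$. We have $\varphi_j=O(e^{-\kappa L})$ in $V((L-1,L))$ and $\varphi_j=\psi_j^++O(e^{-2\kappa L})$ in $V((0,1))$. By \eqref{eq:Green} and \eqref{eq:flux},
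\[
\mathcal M_{ij}=-w\,c^-(\xi)\,c_i^+c_j^+e^{-2\kappa L}+O(e^{-(2\kappa+\gamma)L}).
\]
Moreover, by \eqref{eq:wr},
\[
w\,c^-(\xi)=F_0(\xi,h^+)-F_0(h^+,\xi)=-F_0(h^+,h^+)+F_0(\xi,\xi)=q_{\R_+}(h^+)+q_{\R_-}(\xi).
\]
Thus, up to $O(e^{-(2\kappa+\gamma)L})$, the numbers $\lambda_\ell^k-\nu$ are
\begin{equation}\label{eq:case2}
-\big(q_{\R_+}(h^+)+q_{\R_-}(\xi)\big)|\mathbf c^+|^2e^{-2\kappa L},\quad\text{and $0$ repeated $m-1$ times.}\qedhere
\end{equation}
\end{proof}

\begin{proof}[Proof of part {\rm(i)} of the Main Theorem]
By Theorem A we have $\nu<\mu$. We may assume that $\nu=\nu_\infty^+\le\nu_\infty^-$. Let $\psi$ be the positive normalized eigenfunction of $H^+$ for $\nu$, so that $c^+(\psi)>0$. The forms $q_{\R_\pm}$ are now nonnegative.

If $\nu_\infty^-=\nu$, the eigenfunction of $H^-$ is positive too, and \eqref{eq:case1} gives $b=w|\mathbf c^+||\mathbf c^-|>0$. If $\nu_\infty^->\nu$, then \eqref{eq:case2} gives $b\ge q_{\R_+}(h^+)c^+(\psi)^2$. This is positive, since by Lemma~\ref{l:noexp} the function $h^+$ is not a minimizer.

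Finally, for any $L>0$,
\[
q_{(0,L)}(\psi)=-q_{\R_+}(P_L\psi)\le0 .
\]
If equality holds, then $P_L\psi$ is a minimizer, hence a multiple of $\psi$. Since $e^{\kappa jL}P_L^j\psi\to c^+(\psi)h^+$ as $j\to\infty$, $\psi$ is then a multiple of $h^+$. This contradicts Lemma~\ref{l:noexp}. Therefore $\lambda^1_\ell<\nu$.
\end{proof}

\section{The eigenvalues tending to \texorpdfstring{$\mu^1$}{mu1}}\label{s:thr}
By \eqref{eq:gs}, the form $q^\mu_{(0,L)}$ is the sum of $e_\ell$ on the left half and its mirror image $\E_{(\ell,L)}+B_L$ on the right half. We first study the left half. In the next two lemmas, orthogonality refers to $(\cdot,\cdot)_{(0,1)}$. If $H^+$ is resonant, let $\zeta^+\in\K$ be orthogonal to $\K_0$ with $c_\infty(\zeta^+)=1$.

For $z\in\K$ and $v\in V((0,\ell))$ we have
\begin{equation}\label{eq:kernel}
|e_\ell(z,v)|\le Ce^{-\gamma\ell}\|z\|_{(0,1)}\,\E_{(\ell-1,\ell)}(v)^{1/2}.
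\end{equation}
Indeed, extend $v-f_v(\ell)W$ beyond $x_1=\ell$ by reflection and cut-off, and add $f_v(\ell)W$. By \eqref{eq:PW} this gives $\tilde v\in\X$ with $\E_{(\ell,\infty)}(\tilde v)\le C\E_{(\ell-1,\ell)}(v)$. Since $e_\ell(z,v)=-\E_{(\ell,\infty)}(z,\tilde v)$, estimate \eqref{eq:kernel} follows from \eqref{eq:thrdecay}.

\begin{lemma}\label{l:trunc}
There is $R\ge1$ such that $e_R(v)\ge c\|v\|_{1,(0,R)}^2$ for every $v\in V((0,R))$ orthogonal to $\X_-\oplus\K$.
\end{lemma}
\begin{proof}
By \eqref{eq:Garding} and Lemma~\ref{l:avg}, it is enough to find $R$ with $e_R(v)\ge c\|v\|^2_{(0,1)}$. If there is none, we can choose such $v_R$ with $\|v_R\|_{(0,1)}=1$ and $e_R(v_R)\le1/R$, for $R\to\infty$. By \eqref{eq:Garding}, $\E_{(0,R)}(v_R)$ is bounded. A subsequence converges weakly in each $V((0,T))$ to some $v\in\X_+$ with $\|v\|_{(0,1)}=1$. Each $e_T$ is weakly lower semicontinuous, by \eqref{eq:Garding}, and $e_T(v_R)\le e_R(v_R)$ for $R\ge T$. So $e_T(v)\le0$ for all $T$. Then $e(v)\le0$, contradicting the positivity of $e$ on $\X_+$.
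\end{proof}

\begin{lemma}\label{l:end}
There is $R'>0$ such that the following holds for large $\ell$. To each $u\in V((0,\ell))$ orthogonal to $\X_-$ one can attach a number $E\ge0$ with
\begin{equation}\label{eq:E1}
e_\ell(u)\ge(1-Ce^{-\gamma\ell})E-Ce^{-\gamma\ell}\|u\|_{(0,1)}^2 .
\end{equation}
If $u$ is also orthogonal to $\K_0$, there is $g\in H^1(-R',\ell)$, depending linearly on $u$, such that $g(\ell)=f_u(\ell)$ and
\begin{equation}\label{eq:E2}
a^*\int|g'|^2\le E,\qquad\|u\|_{(0,\ell)}^2\le\Big(1+\frac C\ell\Big)\int g^2+C\ell E .
\end{equation}
If $H^+$ is not resonant, then $g(-R')=0$.
\end{lemma}
\begin{proof}
Write $u=z+v$, where $z$ is the orthogonal projection of $u$ on $\K$. Then $v$ is orthogonal to $\X_-\oplus\K$. Put
\[
E=e_\ell(v)=e_R(v)+\E_{(R,\ell)}(v).
\]
Both terms are nonnegative, and $\|v\|^2_{1,(0,R)}+f_v(R)^2\le Ce_R(v)$ by Lemma~\ref{l:trunc}. Since $\|z\|_{(0,1)}\le\|u\|_{(0,1)}$, inequality \eqref{eq:E1} follows from \eqref{eq:kernel} and \eqref{eq:thrdecay}.

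Now let $u$ be orthogonal to $\K_0$ too. In the nonresonant case $z=0$, and we put $t=0$. We take $g=f_v$ on $(R,\ell)$, and $g$ affine on $(-R',R)$ with $g(-R')=0$. We fix $R'$ so large that $a^*f_v(R)^2/(R+R')\le e_R(v)$ for all such $v$. In the resonant case $z=t\zeta^+$ for some $t\in\R$. We take $g=f_v+tf_{\zeta^+}(\ell)$ on $(R,\ell)$, and $g$ constant on $(-R',R)$. In both cases $g(\ell)=f_u(\ell)$, and the first inequality of \eqref{eq:E2} follows from \eqref{eq:avg}.

Since $f_{\zeta^+}(\ell)\to1$, we have $t^2\le C(\|g\|_\infty^2+E)$. On $(0,R)$ we have $\|u\|^2_{(0,R)}\le C(t^2+E)$. On $(R,\ell)$,
\[
u=gW+t\,y+(v-f_vW),\qquad y=\zeta^+-f_{\zeta^+}(\ell)W,
\]
with $y=0$ in the nonresonant case. By \eqref{eq:thrdecay}, the function $x_1\mapsto\|y(x_1,\cdot)\|_{L^2(\omega)}$ is bounded in $L^1(R,\ell)$ and in $L^2(R,\ell)$, uniformly in $\ell$. Hence
\[
\|gW+ty\|^2_{(R,\ell)}\le\int g^2+C(\|g\|_\infty^2+t^2).
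\]
Also $\|v-f_vW\|^2_{(R,\ell)}\le CE$ by \eqref{eq:avg}. Using $(a+b)^2\le(1+\ell^{-1})a^2+(1+\ell)b^2$, we get
\[
\|u\|^2_{(0,\ell)}\le(1+\ell^{-1})\int g^2+C\|g\|_\infty^2+C\ell E .
\]
It remains to note that $\|g\|_\infty^2\le C\ell^{-1}\int g^2+C\ell\int|g'|^2$.
\end{proof}

\begin{proof}[Proof of part {\rm(iii)} of the Main Theorem]
Consider $-a^*d^2/dx_1^2$ on an interval of length $T$, with the Neumann condition at each resonant end and the Dirichlet condition at each nonresonant end. Its eigenvalues are
\[
\theta_j(T)=a^*\pi^2(j-r/2)^2T^{-2},\qquad j\ge1 .
\]

\emph{Lower bounds.} Apply Lemma~\ref{l:end} to both halves, with the same $R'$. Orthogonality to the two spaces $\X_-$ amounts to $N$ linear conditions on $u$. So \eqref{eq:E1} gives $\lambda_\ell^{N+1}\ge\mu-Ce^{-\gamma\ell}$. This is the required lower bound for $N<k\le M$, and also for $k=M+j$ when $\theta_j=0$.

Let $\theta_j\neq0$. Impose $M-N$ more conditions, namely orthogonality to the two spaces $\K_0$. The two functions $g$ agree at $x_1=\ell$. They form one function $g\in H^1(-R',L+R')$ that vanishes at the nonresonant ends. Let $E$ be the sum of the two numbers $E$. After $j-1$ further linear conditions we have $E\ge\theta\int g^2$, where $\theta=\theta_j(L+2R')$. Since $\theta\ell\le C/\ell$, \eqref{eq:E2} gives $\theta\|u\|^2_{(0,L)}\le(1+C/\ell)E$. By \eqref{eq:E1} and the min-max principle,
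\[
\lambda_\ell^{M+j}\ge\mu+(1-C/\ell)\theta-Ce^{-\gamma\ell}\ge\mu+\theta_j(L)-C\ell^{-3}.
\]

\emph{Upper bounds.} All norms and products are now taken on $(0,L)$. Let $g$ lie in the span of the first $j$ one-dimensional eigenfunctions on $(0,L)$, with $\int g^2=1$. Then $a^*\int|g'|^2\le\theta_j(L)$ and $\|g^{(i)}\|_\infty\le CL^{-i-1/2}$ for $i\le2$. Put
\[
U=gW+g'\chi,\qquad u_g=U+g(0)(\zeta^+-W)+g(L)\,\tau(\zeta^--W).
\]
Here $\zeta^-$ is the analogue of $\zeta^+$ for $H^-$. The term of a nonresonant end is omitted, as $g$ vanishes there. Since $\gW U=g'Y_\chi+g''(\chi,0)$, we have $\E_{(0,L)}(U)\le\theta_j(L)+CL^{-3}$.

On the left half, $u_g=g(0)\zeta^++(U-g(0)W)$ up to an exponentially small term. The trace of $U-g(0)W$ at $x_1=0$ is $g'(0)\chi$. By \eqref{eq:kernel},
\[
e_\ell(u_g)=\E_{(0,\ell)}(U)-g'(0)^2B_0(\chi)+O(e^{-\gamma L})=\E_{(0,\ell)}(U)+O(L^{-3}).
\]
The right half is treated in the same way. Using also \eqref{eq:thrdecay}, we obtain
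\begin{equation}\label{eq:ug}
q^\mu_{(0,L)}(u_g)\le\theta_j(L)+CL^{-3},\qquad\|u_g\|^2=1+O(L^{-1}).
\end{equation}

Let $\psi_1,\dots,\psi_M$ be orthonormal eigenfunctions of $H^+$ and $H^-$ for $\nu_1,\dots,\nu_M$, those of $H^-$ being translated by $\tau$. They decay exponentially, by \eqref{eq:asym} and \eqref{eq:thrdecay}. Hence $(\psi_i,\psi_k)=\delta_{ik}+O(e^{-\gamma L})$, $(\psi_i,u_g)=O(L^{-1/2})$, and
\begin{equation}\label{eq:psi}
q^\mu_{(0,L)}(\psi_i,v)=(\nu_i-\mu)(\psi_i,v)+O(e^{-\gamma L})\|v\|_{1,(0,L)} .
\end{equation}
In particular $\lambda_\ell^k\le\mu+Ce^{-\gamma L}$ for $k\le M$.

For $i\le N$ we have the better bound $(\psi_i,u_g)=O(L^{-3/2})$. To see this, suppose that $\psi_i$ belongs to the left end. If that end is resonant, cutting off $\zeta^+$ gives $(\nu_i-\mu)(\psi_i,\zeta^+)_{\R_+}=e(\psi_i,\zeta^+)=0$. So in either case, up to exponentially small terms, $(\psi_i,u_g)=(\psi_i,U-g(0)W)$. The norm of $U-g(0)W$ on the section at $x_1$ is at most $C(1+x_1)L^{-3/2}$, which proves the bound.

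For $u=su_g+\sum_{i\le M}\alpha_i\psi_i$ we now obtain from \eqref{eq:ug} and \eqref{eq:psi}
\begin{align*}
q^\mu_{(0,L)}(u)&\le(\theta_j(L)+CL^{-3})s^2+\sum_{i\le N}\big(CL^{-3/2}|s\alpha_i|-(\mu-\nu_i)\alpha_i^2\big)+Ce^{-\gamma L}|\alpha|^2\\
&\le(\theta_j(L)+CL^{-3})s^2+Ce^{-\gamma L}|\alpha|^2,\\
\|u\|^2&\ge(1-C/L)s^2+\tfrac12|\alpha|^2 .
\end{align*}
These functions $u$ form a space of dimension $M+j$. Therefore $\lambda_\ell^{M+j}\le\mu+\theta_j(L)+CL^{-3}$.
\end{proof}

\section{Domains tending to infinity in several directions}\label{s:several}
Now let $x=(X_1,X_2)\in\R^p\times\omega$, so that $A_{12}$ has $p$ rows. For an open set $G\subset\R^p$, define $V(G)$ and $Q_G$ as in Section~\ref{s:prel}, and let $\lambda^k(G)$ be the min-max values of $Q_G$. When some of the variables $X_1$ are dropped, the corresponding rows and columns of $A$ are deleted. With this convention,
\begin{equation}\label{eq:reduce}
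\lambda^k(G'\times\R^d)=\lambda^1(G')\qquad\text{for all }k,d\ge1,
\end{equation}
and $\lambda^k(\R^p)=\mu$ (compare \cite{RS}). For the upper bound, multiply a test function on $G'$ by slowly varying functions of $X''\in\R^d$ with disjoint supports. For the lower bound, put $\bar u=(\int u^2dX'')^{1/2}$. Then $\int u\nabla u\,dX''=\bar u\nabla\bar u$, so Cauchy--Schwarz gives $A\nabla\bar u\cdot\nabla\bar u\le\int A\nabla u\cdot\nabla u\,dX''$.

The next lemma extends \cite[Theorem~6.1(i)]{CRS}.

\begin{lemma}\label{l:gap}
Let $\phi$ be a minimizer for $\lambda=\lambda^1(G')$, regarded as independent of one further variable $x_i$. (If $G'$ has dimension zero, then $\phi=W$ and $\lambda=\mu$.) Put $\beta=(A\nabla\phi)_i$. If $\beta\not\equiv0$ and $\pm\int\beta\phi\ge0$, then $\lambda^1(G'\times\R_\pm)<\lambda$.
\end{lemma}
\begin{proof}
Take the upper sign, let $q$ be the form $q^\lambda$ on $G'\times\R_+$, and put $u_\alpha=e^{-\alpha x_i}\phi$. Then $q(u_\alpha)=\frac\alpha2\int a_{ii}\phi^2-\int\beta\phi\le C\alpha$. Choose $v$ with bounded support such that $\int_{\{x_i=0\}}\beta v=1$. As $\alpha\to0$, we have $q(u_\alpha,v)\to\int\beta\,\partial_iv=-1$. Hence $q(u_\alpha+sv)<0$ if first $s>0$ and then $\alpha$ are small.
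\end{proof}

\begin{definition}
A bounded Lipschitz domain $G$ is \emph{conical} if every $P\in\bar G$ has the following property. There are an open cone $K_P$ with vertex $0$ and a $C^1$ diffeomorphism $T_P$ near $P$, with $T_P(P)=0$ and $dT_P(P)=I$, that maps $G$ locally onto $K_P$. We let $\Lambda^k(G)$ be the infimum, over finite sets $\mathcal F\subset\bar G$, of the $k$th min-max value of $\bigoplus_{P\in\mathcal F}Q_{K_P}$.
\end{definition}

Domains of class $C^1$ and Lipschitz polyhedra are conical. For a $C^1$ domain with $p\ge2$, \eqref{eq:reduce} shows that $\Lambda^k(G)$ is the limit found in \cite{RS}.

\begin{theorem}\label{t:cones}
If $G$ is conical, then $\lambda^k(\ell G)\to\Lambda^k(G)$ for every $k$. If $p\ge2$, then $\Lambda^k(G)<\mu$ for all $k$ when $A_{12}\nabla W\not\equiv0$, and $\Lambda^k(G)=\mu$ for all $k$ otherwise.
\end{theorem}
\begin{proof}
The change of variables $X_1\mapsto\ell T_P(X_1/\ell)$ has differential $dT_P(X_1/\ell)$. Where $|dT_P-I|\le\varepsilon$, it changes $Q$ and the $L^2$ norm by factors $1+O(\varepsilon)$. Given $\mathcal F$, use it to carry test functions with bounded support from the cones to $\ell G$. For large $\ell$, those from different cones have disjoint supports. This gives $\limsup\lambda^k(\ell G)\le\Lambda^k(G)$.

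Conversely, cover $\bar G$ by finitely many charts on which $|dT_P-I|\le\varepsilon$, and take a subordinate partition $\sum\eta_P^2=1$. Carry the functions $\eta_P(X_1/\ell)u$ to the cones. By \eqref{eq:IMS} and the min-max principle,
\[
\lambda^k(\ell G)\ge(1-C\varepsilon)\Lambda^k(G)-C_\varepsilon\ell^{-2}.
\]
This proves the convergence.

If $A_{12}\nabla W\equiv0$, then $W$ is a positive eigenfunction on $\ell G\times\omega$. So $\mu=\lambda^1(\ell G)$, and $\mu\le\Lambda^k(G)\le\lambda^k(\R^p)=\mu$. Suppose now that $A_{12}\nabla W\not\equiv0$. For almost every $P\in\partial G$, the cone $K_P$ is a half-space, with inner normal $\mathbf n_P$. By the divergence theorem these normals have mean zero, and they do not lie almost everywhere in one hyperplane. Put $\mathbf b=\int_\omega WA_{12}\nabla W$. If $\mathbf b\ne0$, some $P$ has $\mathbf n_P\cdot\mathbf b>0$. If $\mathbf b=0$, some $P$ has $\mathbf n_P\cdot A_{12}\nabla W\not\equiv0$. In both cases Lemma~\ref{l:gap} and \eqref{eq:reduce}, in rotated coordinates, give $\Lambda^k(G)\le\lambda^k(K_P)<\mu$.
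\end{proof}

\begin{theorem}\label{t:cube}
Let $G=(-1,1)^p$, and let $\Lambda$ be the least value of $\lambda^1$ over the $2^p$ orthants. Then, for large $\ell$,
\[
\Lambda-Ce^{-\gamma\ell}\le\lambda^1(\ell G)\le\Lambda .
\]
\end{theorem}
\begin{proof}
Each orthant is tiled by translates of $\ell G$, which gives the upper bound.

For $\epsilon\in\{-,0,+\}^p$ put $\nu_\epsilon=\lambda^1(\prod\R_{\epsilon_i})$, where $\R_0=\R$. Translating test functions shows that $\nu_\epsilon$ does not increase when a zero is replaced by a sign. Thus $\Lambda=\min\nu_\epsilon$. Fix $d>0$ such that each $\nu_\epsilon$ either equals $\Lambda$ or is at least $\Lambda+2d$. Call $\epsilon$ \emph{critical} if $\nu_\epsilon=\Lambda$ and this equality fails whenever one or more signs of $\epsilon$ are replaced by zeros. Let $Z_\epsilon$ be the set of points of $\ell G$ within distance $R$ of each facet $\{x_i=-\epsilon_i\ell\}$ with $\epsilon_i\ne0$. Let $Z$ be the union of the $Z_\epsilon$ over critical $\epsilon$.

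Apply \eqref{eq:IMS} with a partition subordinate to cubes of side $R$, with $\sum|\nabla\eta_i|^2\le CR^{-2}$. Each piece $\eta_iu$ is a test function for a translate of some $\prod\R_{\epsilon'_j}$. If $\nu_{\epsilon'}=\Lambda$, that piece is supported in $\bar Z\times\omega$. So for a large fixed $R$ and all $\ell>R$,
\begin{equation}\label{eq:loc}
Q_{\ell G}(u)\ge(\Lambda+d)\|u\|^2_{\ell G}-2d\|u\|_Z^2 .
\end{equation}
Let $u_\ell$ be the positive normalized first eigenfunction. By \eqref{eq:loc}, $\|u_\ell\|_Z^2\ge\frac12$. Hence $\|u_\ell\|_{Z_\epsilon}\ge c$ for some critical $\epsilon$, which may depend on $\ell$.

Let $X'$ be the variables with $\epsilon_i\neq0$, let $X''$ be the others, and let $K'$ be the corresponding orthant in $X'$. By \eqref{eq:reduce} and criticality, $\lambda^1(K')=\Lambda$, and the same argument proves \eqref{eq:loc} on $K'$ with $Z$ replaced by the bounded set $\{|X'|_\infty\le R\}$. So $\Lambda$ is an isolated eigenvalue on $K'\times\omega$, with a positive eigenfunction $\phi$. Test its equation with $e^{2\gamma\min(|X'|,T)}\phi$, use that inequality, and let $T\to\infty$. This shows that $e^{\gamma|X'|}\phi\in H^1$ for small $\gamma$. (If $\epsilon=0$, take $\phi=W$.) Since no $\nu_{\epsilon'}$ is below $\Lambda$, Lemma~\ref{l:gap} shows that the $X''$-components of $A\nabla\phi$ vanish identically.

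Translate $\phi$ to the face of $\ell G$ determined by $\epsilon$, keeping it independent of $X''$. Then $q^\Lambda_{\ell G}(\phi,v)=0$ for every $v$ vanishing at distance more than $\ell$ from that face. Cutting off $u_\ell$ and using the decay of $\phi$, we get
\[
(\Lambda-\lambda^1(\ell G))\,(\phi,u_\ell)_{\ell G}=-q^\Lambda_{\ell G}(\phi,u_\ell)\le Ce^{-\gamma\ell}.
\]

It remains to show that $(\phi,u_\ell)_{\ell G}\ge c$. The functions $u_\ell$ are bounded in $H^1$. The sections of $(Z_\epsilon\times\omega)\cap\{\phi<t\}$ at fixed $X''$ have measure tending to $0$ with $t$. By Sobolev's inequality in $(X',X_2)$, we can therefore fix $t>0$ such that the $L^2$ norm of $u_\ell$ on $\Sigma=(Z_\epsilon\times\omega)\cap\{\phi\ge t\}$ is at least $c$. Sobolev's inequality also bounds $u_\ell$ in $L^s(\ell G\times\omega)$ for some $s>2$, uniformly in $\ell$. Interpolation gives $\int_\Sigma u_\ell\ge c$, and so $(\phi,u_\ell)_{\ell G}\ge ct$.
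\end{proof}

We close by showing that corners change the limit, and that the word ``conical'' cannot be removed from Theorem~\ref{t:cones}.

\begin{proposition}\label{p:ex}
Let $p=2$.

{\rm(i)} There are $\omega$ and a constant matrix $A$ for which $\lim\lambda^1(\ell G)$ is strictly smaller for the square than for every $C^1$ domain.

{\rm(ii)} There are $\omega$, a constant matrix $A$ and a bounded Lipschitz domain $G$ for which $\lambda^1(\ell G)$ has no limit.
\end{proposition}
\begin{proof}
(i) Let $\omega$ be the unit disc, $A_{11}=A_{22}=I$ and $A_{12}=\frac12I$. Simultaneous rotations of $X_1$ and $X_2$ preserve the problem. So all half-planes have the same value $\lambda^1=\lambda_0$, and this is the limit for every $C^1$ domain. By Lemma~\ref{l:gap} and \eqref{eq:reduce}, $\lambda_0=\lambda^1(\R_+)<\mu$. Hence $\lambda_0$ is attained by a function $\phi(x_1,x_3,x_4)$. Since $\phi$ vanishes on the lateral boundary, $(A\nabla\phi)_2=\frac12\partial_4\phi\not\equiv0$. By Lemma~\ref{l:gap}, some quadrant has $\lambda^1<\lambda_0$. Now apply Theorem~\ref{t:cube}.

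(ii) Let $\omega=(-1,1)$ and $A\xi\cdot\xi=\xi_1^2+\xi_1\xi_3+\xi_3^2+\xi_2^2$. In the variables $(x_1,x_3)$ this is \eqref{eq:model} with $\delta=\frac12$. Let $\nu$ be the limit of $\lambda_\ell^1$ for that problem, and let $u_1$ be its first eigenfunction for $\ell=1$. Its eigenvalue satisfies $\lambda^1_1<\nu$ by the Main Theorem. Consider the trapezoid
\[
T=\{0<x_2<H,\ |x_1|<\varrho(x_2)\},\qquad\varrho(x_2)=1-\frac{x_2}{2H},
\]
and the function $\eta(x_2/H)\,u_1(x_1/\varrho(x_2),x_3)$, where $0\ne\eta\in C_c^\infty(0,s)$. Its Rayleigh quotient on $T\times\omega$ tends to $\lambda_1^1$ if first $H\to\infty$ and then $s\to0$. Fix the parameters so that the quotient is some $\nu'<\nu$.

Put $\varepsilon_j=16^{-j^2}$. Let $G$ be the interior of the union of $[-1,1]\times[-1,0]$ and the teeth $(2^{-j},0)+\varepsilon_j\bar T$, $j\ge1$. Its upper boundary is a Lipschitz graph. For $\ell=1/\varepsilon_j$ the $j$th tooth of $\ell G$ is a translate of $T$, so $\lambda^1(\ell G)\le\nu'$.

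Now take $\ell=(\varepsilon_j\varepsilon_{j+1})^{-1/2}$. The teeth of $\ell G$ with index greater than $j$ have height at most $H\ell\varepsilon_{j+1}\to0$. By the one-dimensional Sobolev inequality in $x_2$, the integral of $u^2$ over them is $o(1)\|u\|^2_{H^1}$. In the rest of $\ell G$, each horizontal section consists of intervals of length at least $\ell\varepsilon_j\to\infty$. Dropping the term $(\partial_2u)^2$ and applying Theorem A on each interval, we get
\[
Q_{\ell G}(u)\ge(\nu-o(1))\big(\|u\|^2_{\ell G}-o(1)\|u\|_{H^1}^2\big).
\]
So $\liminf\lambda^1(\ell G)\ge\nu>\nu'$ along this sequence.
\end{proof}

\end{document}
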